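# A short proof of a logarithmic approximation for 2-edge-connected dominating set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belgi and Nutov gave a randomized algorithm for 2-Edge-Connected Dominating Set with expected approximation ratio $\tilde O(\log^2 n)$. We give an elementary, self-contained proof, less than a page long, of a stronger statement: the problem has a deterministic $O(\log \Delta)$-approximation, where $\Delta$ is the maximum degree. The algorithm builds a spanning tree with few non-leaves and closes one cycle through each tree edge that joins two non-leaves.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and maximum degree $\Delta$. We assume $n\ge 3$, since smaller inputs are solved by inspection.

A vertex *dominates* itself and its neighbours. A *dominating set* is a set of vertices that together dominate $V$, and $\gamma$ denotes the minimum size of such a set. A graph is *2-edge-connected* if every two distinct vertices are joined by two edge-disjoint paths. Equivalently, it is connected and each of its edges lies on a cycle.

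Call $S\subseteq V$ *feasible* if $S$ is a dominating set and $G[S]$ is 2-edge-connected. The **2-Edge-Connected Dominating Set** problem asks for a feasible set of minimum size. We denote this size by $\mathrm{opt}$. Clearly $\mathrm{opt}\ge\gamma$.

### Previous results

Belgi and Nutov [1] proved that the problem admits expected approximation ratio $O(\sigma\log n)=\tilde O(\log^2 n)$. Here $\sigma\ge1$ is the expected stretch achievable by an efficiently sampled random spanning tree, and $\sigma=\tilde O(\log n)$ by Abraham, Bartal and Neiman [2]. A recent preprint of Hajiaghayi [3] gives $\sigma=O(\log n)$, which turns the ratio into $O(\log^2 n)$. I know of no better ratio stated for this problem; see also the summary in [4].

The proof in [1] has four stages:

1. A low-stretch spanning tree reduces the problem to a Dominating Subtree problem.
2. An auxiliary graph reduces that problem to Subset Steiner Connected Dominating Set.
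3. A structural analysis of the auxiliary graph reduces this to Steiner Connected Dominating Set.
4. An algorithm of Guha and Khuller [5] approximates the last problem.

There is also relevant work in graph theory. In a study of oriented diameter, Fomin, Matamala, Prisner and Rapaport [6] showed that a 2-edge-connected graph has a feasible set of size at most $5\gamma-4$ (see also [8]). Their construction, as described in [7, Section 2], grows a tree through a dominating set by adding short paths. It then repairs these paths one at a time, using three carefully chosen shortest paths and a case analysis. Applied to a greedy dominating set, it would already give a logarithmic ratio on 2-edge-connected inputs. As far as I know, this consequence has not been pointed out.

### What is new

**Theorem 1.** *There is a deterministic polynomial-time algorithm that, given $G$, either correctly reports that no feasible set exists or returns a feasible set $S$ with*
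$$|S|\;\le\;9\,\bigl(1+\ln(\Delta+1)\bigr)\,\gamma\;\le\;9\,(1+\ln n)\,\mathrm{opt}.$$

This implies the main theorem of [1] in full, and it removes both the factor $\sigma$ and the randomness. The proof needs none of the four stages above and relies on no cited result.

The contribution is the short proof and the approximation guarantee it gives for arbitrary input graphs. I claim no novelty for the inequality $\mathrm{opt}=O(\gamma)$, or for the general plan of building a dominating tree and then repairing its bridges. Both appear in [6]. Step 1 below is the greedy algorithm of Johnson and Lovász [9, 10], and Step 2 gives the classical bound of Duchet and Meyniel [11].

The simplification comes from working with a *spanning* tree and one observation: **a path in a tree contains at most two leaves.** Once all non-leaves are paid for, a fundamental cycle costs at most two more vertices, however long it is. So there is no stretch to control, and the cycles may be chosen arbitrarily and independently, with no case analysis.

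## 2. The algorithm and its proof

If $G$ is disconnected, report that no feasible set exists. Otherwise do the following.

> **Step 1.** Start with $D=\emptyset$. While some vertex is not dominated by $D$, add to $D$ a vertex that dominates the largest number of undominated vertices.
>
> **Step 2.** Join each vertex outside $D$ to one of its neighbours in $D$. This partitions $V$ into $|D|$ stars, some of which may be single vertices. Add $|D|-1$ edges of $G$ to obtain a spanning tree $T$. Let $I$ be the set of non-leaves of $T$.
>
> **Step 3.** For each edge $e$ of $T[I]$, choose any edge $f_e\ne e$ of $G$ that joins the two components of $T-e$. If there is none, report that no feasible set exists. Otherwise return the set $S$ consisting of $I$ and the ends of all chosen edges.

The algorithm clearly runs in polynomial time. Since $n\ge3$, the graph $T[I]$ is a nonempty tree and every leaf of $T$ has a neighbour in $I$.

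**Proof of Theorem 1.**

**(a) A report in Step 3 is correct.** Let $e=uv$ be an edge of $T[I]$, and let $A\ni u$ and $B\ni v$ be the components of $T-e$. Suppose that $e$ is the only edge of $G$ between $A$ and $B$. Since $u$ is not a leaf, $A$ contains a vertex other than $u$, and that vertex has no neighbour in $B$. Hence every dominating set meets $A$, and by symmetry it meets $B$. But $G$ does not have two edge-disjoint paths from $A$ to $B$, so no set is feasible.

**(b) A returned set is feasible.** The set $S$ is dominating because it contains $I$.

Let $C_e$ be the cycle formed by $f_e$ and the path in $T$ between the ends of $f_e$. This path contains $e$, and its interior vertices are non-leaves, so they lie in $I$. Therefore the graph
$$H=T[I]\;\cup\;\bigcup_{e\in E(T[I])}C_e$$
has vertex set exactly $S$. It is connected, because each $C_e$ meets the tree $T[I]$. Each of its edges lies on one of the cycles $C_e$. So $H$ is 2-edge-connected, and hence so is $G[S]$.

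**(c) The set $S$ is at most nine times as large as $D$.** A vertex outside $D$ is a leaf of $T$ unless it is an end of one of the $|D|-1$ edges that join the stars. Step 3 adds at most two vertices for each of the $|I|-1$ edges of $T[I]$. Thus
$$|I|\le 3|D|-2\qquad\text{and}\qquad |S|\le 3|I|-2\le 9|D|-8 .$$

**(d) The set $D$ is small.** If $r$ vertices are undominated, then some vertex of a minimum dominating set dominates at least $r/\gamma$ of them. So each round of Step 1 multiplies the number of undominated vertices by at most $1-1/\gamma\le\exp(-1/\gamma)$.

After $t=|D|-\gamma\ge0$ rounds, at least $\gamma$ vertices are still undominated, because each of the remaining $\gamma$ rounds dominates a new vertex. Hence $\gamma\le n\exp(-t/\gamma)$. Since $n\le(\Delta+1)\gamma$, this gives
$$|D|=\gamma+t\;\le\;\gamma\bigl(1+\ln(n/\gamma)\bigr)\;\le\;\gamma\bigl(1+\ln(\Delta+1)\bigr).$$

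The size bound follows from (c) and (d), together with $\gamma\le\mathrm{opt}$ and $\Delta+1\le n$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### A better constant

**Corollary 2.** *If $G$ has a feasible set, then any dominating set $C$ with $G[C]$ connected can be converted in polynomial time into a feasible set of size at most $3|C|-2$.*

*Proof.* Take a spanning tree of $G[C]$ and attach every other vertex to it as a leaf. This gives a spanning tree $T$ of $G$ with $I\subseteq C$. Now run Step 3. Parts (a) and (b), and the bound $|S|\le3|I|-2$, hold for every spanning tree. ∎

Guha and Khuller [5] find in polynomial time a connected dominating set of size at most $\ln\Delta+3$ times the minimum. Every feasible set is a connected dominating set, so Corollary 2 improves our ratio to $3\ln\Delta+9$.

### Counting edges

Belgi and Nutov also treat the problem of finding a 2-edge-connected dominating subgraph with the fewest edges. The graph $H$ of part (b) approximates this problem within a factor of $12(1+\ln(\Delta+1))$.

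Indeed, each $C_e$ has at most three edges outside $T[I]$, namely $f_e$ and the two end edges of its tree path. So
$$|E(H)|\le4(|I|-1)\le12(|D|-1).$$
If $\gamma=1$, then $|D|=1$ and $H$ has no edges. If $\gamma\ge2$, then every solution has at least $\gamma$ vertices and minimum degree at least two, so it has at least $\gamma$ edges. The ratio now follows from (d).

### One-vertex solutions

Our definition, like that of [1], counts a single vertex as 2-edge-connected. If one prefers to forbid this, only an output $S=\{v\}$ needs attention. In that case $v$ is adjacent to all other vertices. If $G-v$ has an edge $xy$, return the triangle $\{v,x,y\}$, which is optimal. Otherwise $G$ is a star and has no feasible set. So Theorem 1 holds under either convention.

### The logarithm is necessary

For some constant $c>0$, it is NP-hard to approximate Set Cover within $c\ln N$, where $N$ is the total number of sets and elements [12]. The usual reduction to domination applies here.

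Given a Set Cover instance with optimum $\tau\ge1$, form a clique on the sets and two extra vertices. Add a vertex for each element, adjacent to the sets that contain it. The graph has $n=N+2$ vertices.

A cover together with the two extra vertices is feasible, so $\mathrm{opt}\le\tau+2\le3\tau$. Conversely, any dominating set yields a cover that is no larger: drop the extra vertices, and replace each element vertex by a set containing it.

Thus ratio $\rho$ for our problem gives ratio $3\rho$ for Set Cover. Unless P = NP, the ratio $O(\log n)$ of Theorem 1 is optimal up to a constant factor.
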